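\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\quad}

\title{\bf A short proof of global existence and uniqueness\\
for a singular/degenerate\\ Cahn--Hilliard system with viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colli, Gilardi, Podio-Guidugli and Sprekels proved global existence for a nonstandard viscous Cahn--Hilliard system with a nonsmooth potential and a possibly degenerate mobility, and uniqueness for a constant mobility. We give short proofs of both theorems. Existence follows, under the original assumptions, from one elliptic lemma and three estimates for a time discretization. Uniqueness follows from one estimate in the dual of $H^1$. It needs neither boundedness of the chemical potential nor maximal regularity, and it holds for every admissible nondegenerate mobility and all the initial data of the existence theorem.
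\end{abstract}

\section{Introduction}

This paper concerns the model of Podio-Guidugli \cite{Podio} for the segregation of two atomic species on a lattice, in the general form studied in \cite{CGPS}. Given a smooth bounded domain $\Omega\subset\R^3$ with boundary $\Gamma$ and a time $T>0$, one seeks a \emph{chemical potential} $\mu\ge0$ and an \emph{order parameter} $\rho$ such that
\begin{align}
&(1+2g(\rho))\,\dt\mu+\mu\,g'(\rho)\,\dt\rho-\operatorname{div}(\kappa(\mu)\nabla\mu)=0
&&\text{in }\Omega\times(0,T),\label{I1}\\
&\dt\rho-\Delta\rho+\xi+\pi(\rho)=\mu\,g'(\rho),\quad \xi\in\beta(\rho)
&&\text{in }\Omega\times(0,T),\label{I2}\\
&\kappa(\mu)\nabla\mu\cdot\nu=\partial_\nu\rho=0
&&\text{on }\Gamma\times(0,T),\label{I3}\\
&\mu(0)=\mu_0,\quad\rho(0)=\rho_0
&&\text{in }\Omega.\label{I4}
\end{align}
Here $g\ge0$, and $\beta+\pi$ is the generalized derivative of a multi-well potential. The system can be \emph{singular}, since the monotone graph $\beta$ may come from a logarithmic or an obstacle potential. It can be \emph{degenerate}, since the mobility $\kappa$ may vanish at small values of $\mu$.

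The two main theorems of \cite{CGPS} assert global existence in this generality and uniqueness for constant $\kappa$. We prove both by working throughout with
\[
a(r):=\sqrt{1+2g(r)},\qquad z:=a(\rho)\,\mu,\qquad K(r):=\int_0^r\kappa(s)\,ds .
\]
As $aa'=g'$, equations \eqref{I1}--\eqref{I2} become
\begin{equation}\label{zform}
a(\rho)\,\dt z=\Delta K(\mu),\qquad
\dt\rho-\Delta\rho+\xi+\pi(\rho)=z\,a'(\rho).
\end{equation}
The first equation no longer contains $\dt\rho$. Hence its backward Euler discretization is a monotone elliptic problem that preserves positivity and decreases the $L^2$ norm of $z$, for any time step and even if $\kappa$ degenerates. For the same reason, two solutions can be compared without estimating the time derivative of the difference of their order parameters.

Section~\ref{history} reviews earlier proofs and says what we take from them. Section~\ref{main} contains the assumptions and the statements. Existence is proved in Section~\ref{existence} and uniqueness in Section~\ref{uniqueness}.

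\section{Short history of the problem}\label{history}

\step{Existence}
The case $g(\rho)=\rho$, $\kappa=1$ was settled in \cite{CGPS3} by inserting a time delay in the equation for $\rho$. This method is also used in \cite{CGPS}, in \cite{CGPS7} for a nondegenerate mobility depending on both unknowns, and in \cite{CGS} for dynamic boundary conditions. It requires solving a chain of parabolic problems and propagating their regularity. In \cite{CGPS} the mobility is regularized as well, and six a priori estimates are derived. The central one involves differentiating \eqref{I2} in time, which calls for a further regularization.

A time discretization was analyzed in \cite{CGKPS}, for $\kappa=1$, bounded $\mu_0$, and a potential that is smooth in $(0,1)$. Our step for $\rho$ is a minor variant of theirs. Our step for $\mu$ is different, as it discretizes \eqref{zform}.

The test functions in our three estimates are the discrete versions of those in the first, fourth and sixth estimates of \cite{CGPS}. We also owe to \cite{CGPS3,CGPS} the idea of eliminating $\dt\mu$ through \eqref{I1} and integrating by parts. What changes is that this computation reduces to a single dual-norm bound, \eqref{key} below, and that the energy estimate for $\rho$ is not needed. No parabolic solvability theory is used, and $\kappa$ is not regularized.

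\step{Uniqueness}
The variable $z$ comes from the uniqueness proof of \cite{CGPS}, where differences are estimated in $L^2(\Omega)$. That estimate needs $\mu\in L^\infty$ and $\nabla\mu\in L^4(0,T;L^6(\Omega))$. These properties are supplied by two auxiliary theorems, resting on a level-set iteration and on maximal $L^p$--$L^q$ regularity.

Uniqueness for nonconstant mobilities was later obtained in \cite{CGPSc} and, for the system without $\Delta\rho$, in \cite{CGKS}; we claim no priority for allowing them. The proof in \cite{CGKS} integrates \eqref{I1} in time and tests a difference by $K(\mu_1)-K(\mu_2)$. It uses the boundedness of $\mu$ and $\dt\rho$, and an estimate of $\dt(\rho_1-\rho_2)$. We use the closely related, classical $H^{-1}$ method (see \cite{Brezis71}), but apply it to $a(\rho_1)(z_1-z_2)$. With this choice, the regularity given by the existence theorem is enough.

\section{Main results}\label{main}

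Let $\Omega\subset\R^3$ be open, bounded, connected and smooth, and put $Q:=\Omega\times(0,T)$ and
\[
H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad
W:=\{v\in H^2(\Omega):\ \partial_\nu v=0\text{ on }\Gamma\}.
\]
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $H$ or $H^3$ (the Cartesian power), $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|_*$ for that of $V^*\supset H$. With $\|v\|_V^2=\|v\|^2+\|\nabla v\|^2$, let $A:V\to V^*$ be the Riesz isomorphism, so that $Av=v-\Delta v$ for $v\in W$.

Our assumptions are those of \cite{CGPS}. For some $\kappa_*,\kappa^*>0$ and $r_*\ge0$,
\begin{align}
&\kappa\in C^0([0,\infty)),\quad \kappa\le\kappa^*\text{ on }[0,\infty),\quad
\kappa\ge\kappa_*\text{ on }[r_*,\infty),\label{hp1}\\
&K(r):=\textstyle\int_0^r\kappa(s)\,ds\ \text{ is strictly increasing},\\
&\beta=\partial f_1,\ \text{ where $f_1:\R\to[0,+\infty]$ is convex, proper and l.s.c.},\\
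&\pi=f_2',\quad f_2,g\in C^2(\R),\quad g\ge0,\quad \pi,\ g,\ g'\text{ are Lipschitz continuous}.
\end{align}
The initial data satisfy
\begin{equation}\label{hpdata}
\mu_0\in V,\quad\mu_0\ge0,\quad\rho_0\in W,\quad
\xi_0\in\beta(\rho_0)\ \text{ a.e.\ in $\Omega$ for some }\xi_0\in H.
\end{equation}
It follows that $K$ is a homeomorphism of $[0,\infty)$ and that, for $r,s\ge0$,
\begin{equation}\label{K}
|K(r)-K(s)|^2\le\kappa^*(K(r)-K(s))(r-s),\qquad r\le r_*+K(r)/\kappa_* .
\end{equation}
Moreover, the functions $a=(1+2g)^{1/2}$ and $b:=a'/a=g'/(1+2g)$ satisfy
\begin{equation}\label{a}
a\ge1,\qquad aa'=g',\qquad a',\ b,\ b'\ \text{ are bounded on }\R.
\end{equation}

As in \cite{CGPS}, a \emph{solution} is a triplet $(\mu,\rho,\xi)$ with the following properties. First,
\begin{align}
&\rho\in W^{1,\infty}(0,T;H)\cap H^1(0,T;V)\cap L^\infty(0,T;W),\qquad
\xi\in L^\infty(0,T;H),\label{regrho}\\
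&\dt\rho-\Delta\rho+\xi+\pi(\rho)=\mu g'(\rho),\quad\xi\in\beta(\rho)\ \text{ a.e.\ in }Q,
\qquad\rho(0)=\rho_0.\label{eqrho}
\end{align}
Second, with $u:=(1+2g(\rho))\mu$,
\begin{align}
&0\le\mu\in L^\infty(0,T;H),\quad K(\mu)\in H^1(0,T;H)\cap L^\infty(0,T;V),\quad
u\in H^1(0,T;V^*),\label{regmu}\\
&\langle\dt u,\varphi\rangle-\int_\Omega\mu g'(\rho)\,\dt\rho\,\varphi+(\nabla K(\mu),\nabla\varphi)=0,
\qquad u(0)=(1+2g(\rho_0))\mu_0,\label{eqmu}
\end{align}
for all $\varphi\in V$ and a.e.\ in $(0,T)$. The integral makes sense because $\mu\in L^\infty(0,T;L^6(\Omega))$ by \eqref{K}.

We first record that this notion agrees with the strong one when the mobility does not degenerate.

\begin{proposition}\label{equiv}
Assume \eqref{hp1}--\eqref{hpdata} with $r_*=0$, and let $\rho$ satisfy \eqref{regrho} and $\rho(0)=\rho_0$. Then \eqref{regmu}--\eqref{eqmu} hold if and only if
\begin{align}
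&0\le\mu\in H^1(0,T;H)\cap L^\infty(0,T;V),\qquad\mu(0)=\mu_0,\label{sreg}\\
&\bigl((1+2g(\rho))\dt\mu+\mu g'(\rho)\dt\rho,\varphi\bigr)+(\kappa(\mu)\nabla\mu,\nabla\varphi)=0\label{seq}
\end{align}
for all $\varphi\in V$ and a.e.\ in $(0,T)$. In this case $z=a(\rho)\mu\in H^1(0,T;H)$, and \eqref{seq} reads
\begin{equation}\label{zeq}
(a(\rho)\dt z,\varphi)+(\nabla K(\mu),\nabla\varphi)=0 .
\end{equation}
\end{proposition}

\begin{theorem}\label{thE}
Assume \eqref{hp1}--\eqref{hpdata}. Then problem \eqref{regrho}--\eqref{eqmu} has a solution.
\end{theorem}

\begin{theorem}\label{thU}
Assume \eqref{hp1}--\eqref{hpdata} with $r_*=0$. Then the solution is unique.
\end{theorem}

\begin{remark}
Theorem~\ref{thE} is the existence theorem of \cite{CGPS}. In view of Proposition~\ref{equiv}, the uniqueness theorem of \cite{CGPS} is the case $\kappa=1$, $\mu_0\in W$ of Theorem~\ref{thU}. The two auxiliary theorems of \cite{CGPS} on boundedness and further regularity of $\mu$ are neither used nor reproved here. Like that paper, we do not address uniqueness for degenerate mobilities.
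\end{remark}

We use the following standard facts.
\begin{itemize}
\item[(i)] The embeddings $V\subset L^6(\Omega)$, $L^{6/5}(\Omega)\subset V^*$ and $W\subset L^\infty(\Omega)$ are continuous, and $\|v\|_3^2\le\varepsilon\|\nabla v\|^2+c_\varepsilon\|v\|^2$ for all $v\in V$ and $\varepsilon>0$.
\item[(ii)] If $v\in V$ and $Av\in H$, then $v\in W$ and $\|v\|_W\le c\|Av\|$.
\item[(iii)] Bounded subsets of $H^1(0,T;H)\cap L^\infty(0,T;V)$ are relatively compact in $C^0([0,T];H)$ \cite[Sect.~8, Cor.~4]{Simon}.
\item[(iv)] Let $\gamma$ be a maximal monotone graph in $\R\times\R$. Its Yosida approximations $\gamma_\varepsilon$ are nondecreasing and Lipschitz continuous, $\gamma_\varepsilon(r)\in\gamma(r-\varepsilon\gamma_\varepsilon(r))$, and $\sup_\varepsilon|\gamma_\varepsilon(r)|<\infty$ for $r\in D(\gamma)$. If $y_k\to y$ strongly and $\eta_k\to\eta$ weakly in $L^2(\Omega)$ or $L^2(Q)$, and $\eta_k\in\gamma(y_k)$ a.e., then $\eta\in\gamma(y)$ a.e.\ \cite[Props.~2.5 and 2.6]{Brezis}.
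\end{itemize}
The letter $c$ denotes varying constants. In Section~\ref{existence} they depend only on $\Omega$, $T$, the nonlinearities and the initial data. In Section~\ref{uniqueness} they may also depend on the two solutions being compared.

\section{Existence}\label{existence}

\begin{proof}[Proof of Proposition~\ref{equiv}]
For $r_*=0$, both $K$ and $K^{-1}$ are $C^1$ and Lipschitz continuous. So $\mu$ belongs to $H^1(0,T;H)\cap L^\infty(0,T;V)$ if and only if $K(\mu)$ does, and then $\nabla K(\mu)=\kappa(\mu)\nabla\mu$. Under this regularity, $\rho$ is bounded and $\mu\,\dt\rho\in L^2(Q)$ by (i). The product rule gives $z,u\in H^1(0,T;H)$ and
\[
\dt u-\mu g'(\rho)\dt\rho=(1+2g(\rho))\dt\mu+\mu g'(\rho)\dt\rho=a(\rho)\dt z .
\]
The two initial conditions are equivalent because $1+2g\ge1$.
\end{proof}

We turn to Theorem~\ref{thE}. Both discrete equations will be solved by the following lemma, which is of a classical type (cf.\ \cite{Brezis71}).

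\begin{lemma}\label{ell}
Let $\gamma$ be a maximal monotone graph in $\R\times\R$, let $p\in L^\infty(\Omega)$ have a positive lower bound, and let $h\in H$. Then there are $y\in W$ and $\eta\in H$ such that
\[
-\Delta y+p\,(y+\eta)=h,\qquad\eta\in\gamma(y)\ \text{ a.e.\ in }\Omega,\qquad(-\Delta y,\eta)\ge0 .
\]
\end{lemma}

\begin{proof}
Let $j_\varepsilon$ be a primitive of $\gamma_\varepsilon$. The functional
$\int_\Omega\bigl(\frac12|\nabla y|^2+p(\frac12y^2+j_\varepsilon(y))-hy\bigr)$
is convex, continuous and coercive on $V$. By (ii), its minimizer $y_\varepsilon$ lies in $W$ and solves the equation with $\eta_\varepsilon:=\gamma_\varepsilon(y_\varepsilon)$. Since $\gamma_\varepsilon$ is nondecreasing,
\begin{equation}\label{angle}
(h-py_\varepsilon-p\eta_\varepsilon,\eta_\varepsilon)=(-\Delta y_\varepsilon,\eta_\varepsilon)=(\nabla y_\varepsilon,\nabla\gamma_\varepsilon(y_\varepsilon))\ge0 .
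\end{equation}
Fix $r\in D(\gamma)$. Testing the equation by $y_\varepsilon-r$ and using $\eta_\varepsilon(y_\varepsilon-r)\ge\gamma_\varepsilon(r)(y_\varepsilon-r)$ bounds $y_\varepsilon$ in $V$. Then \eqref{angle} bounds $\eta_\varepsilon$ in $H$, and the equation bounds $y_\varepsilon$ in $W$. Along a sequence $\varepsilon\to0$, we thus have $y_\varepsilon\to y$ weakly in $W$ and strongly in $H$, and $\eta_\varepsilon\to\eta$ weakly in $H$. The equation passes to the limit, and $\eta\in\gamma(y)$ by (iv). Finally, \eqref{angle} and the weak lower semicontinuity of $\int_\Omega p\eta^2$ give $(h-py-p\eta,\eta)\ge0$.
\end{proof}

\step{The discrete problem}
Let $\tau=T/N$ with $N\in\mathbb N$, and write $\delta y_n:=(y_n-y_{n-1})/\tau$. Put
\[
a_n:=a(\rho_n),\quad z_n:=a_n\mu_n,\quad w_n:=K(\mu_n),\quad
F_n:=\mu_ng'(\rho_n)-\pi(\rho_n)+\rho_n .
\]
Starting from $(\mu_0,\rho_0)$, for $n=1,\dots,N$ we look for $\rho_n,w_n\in W$ and $\xi_n,\mu_n\in H$ such that
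\begin{align}
&v_n+A\rho_n+\xi_n=F_{n-1},\qquad v_n:=\delta\rho_n,\qquad\xi_n\in\beta(\rho_n),\label{S1}\\
&a_n\,\delta z_n=\Delta w_n,\qquad\mu_n\ge0.\label{S2}
\end{align}
Lemma~\ref{ell} with $p=1+1/\tau$ and $\gamma=\beta/p$ solves \eqref{S1}. In particular, $a_n$ is bounded. Next, extend $K$ to an odd function and write \eqref{S2} as
\[
-\Delta w_n+\tau^{-1}a_n^2K^{-1}(w_n)=\tau^{-1}a_nz_{n-1}.
\]
This is solved by the lemma with $p=a_n^2/(\kappa^*\tau)$ and $\gamma(s)=\kappa^*K^{-1}(s)-s$, which is continuous and nondecreasing on $\R$. As $z_{n-1}\ge0$, testing by $\min\{w_n,0\}$ shows that $w_n\ge0$, that is, $\mu_n\ge0$. In the two cases, the inequality in the lemma reads
\begin{equation}\label{signs}
(-\Delta\rho_n,\xi_n)\ge0,\qquad\kappa^*(-\Delta w_n,\mu_n)\ge\|\nabla w_n\|^2 .
\end{equation}

\step{First a priori estimate}
We multiply \eqref{S2} by $\mu_n$. Since $a_n\mu_n=z_n$, \eqref{signs} gives
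\[
\|z_n\|^2-\|z_{n-1}\|^2+\frac{2\tau}{\kappa^*}\|\nabla w_n\|^2\le0 .
\]
Set $m_n:=1+\|\nabla w_n\|^2$, and note that $w_0\in V$ and $0\le w_n\le\kappa^*\mu_n\le\kappa^*z_n$. Summing, and using \eqref{K} and (i) for the last inequality, we obtain for $0\le n\le N$
\begin{equation}\label{E1}
\|\mu_n\|+\|w_n\|\le c,\qquad\tau\sum_{k=0}^Nm_k\le c,\qquad\|\mu_n\|_6^2\le c\,m_n .
\end{equation}

\step{Second a priori estimate}
Define $F_{-1}:=F_0$ and $v_0:=F_0-A\rho_0-\xi_0\in H$, so that the equation in \eqref{S1} also holds for $n=0$. Let
\[
Y_n:=1+\|v_n\|^2+\tau\sum_{k=1}^n\|v_k\|_V^2 .
\]
We subtract the equations at levels $n+1$ and $n$ and test by $v_{n+1}$. As $\beta$ is monotone,
\[
\|v_{n+1}\|^2-\|v_n\|^2+2\tau\|v_{n+1}\|_V^2\le2\tau\|\delta F_n\|_*\|v_{n+1}\|_V ,
\]
and Young's inequality yields
\begin{equation}\label{Y}
Y_{n+1}\le Y_n+\tau\|\delta F_n\|_*^2\qquad(0\le n<N).
\end{equation}
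We have $\delta F_0=0$, and we claim that
\begin{equation}\label{key}
\|\delta F_n\|_*^2\le c\,(m_{n-1}+m_n)\,Y_n\qquad(1\le n\le N).
\end{equation}

First, $\|\rho_k\|\le\|\rho_0\|+(TY_n)^{1/2}$ for $k\le n$. By \eqref{E1}, the function $-\Delta\rho_n+\xi_n=F_{n-1}-v_n-\rho_n$ therefore has $H$-norm at most $cY_n^{1/2}$. Squaring and using \eqref{signs} and (ii), we get
\begin{equation}\label{WY}
\|\rho_n\|_W^2+\|\xi_n\|^2\le c\,Y_n .
\end{equation}
Second, $\mu_ng'(\rho_n)=z_na'(\rho_n)$ and $a'(\rho_n)\delta z_n=b(\rho_n)\Delta w_n$ by \eqref{S2}. Hence
\[
\delta F_n=b(\rho_n)\Delta w_n+R_n,\qquad
R_n:=\mu_{n-1}\,a(\rho_{n-1})\,\frac{a'(\rho_n)-a'(\rho_{n-1})}{\tau}+\delta\bigl(\rho_n-\pi(\rho_n)\bigr).
\]
By \eqref{a}, we have
\[
|a(s)(a'(r)-a'(s))|=|g'(r)-g'(s)-a'(r)(a(r)-a(s))|\le c|r-s|,
\]
so that $|R_n|\le c(1+\mu_{n-1})|v_n|$. Thus, for $\varphi\in V$,
\begin{align*}
|(\delta F_n,\varphi)|
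&\le\bigl|\bigl(\nabla w_n,\,b(\rho_n)\nabla\varphi+b'(\rho_n)\varphi\nabla\rho_n\bigr)\bigr|+|(R_n,\varphi)|\\
&\le c\Bigl(\|\nabla w_n\|\,(1+\|\nabla\rho_n\|_3)+\|1+\mu_{n-1}\|_3\,\|v_n\|\Bigr)\|\varphi\|_V .
\end{align*}
As $\|\nabla\rho_n\|_3\le c\|\rho_n\|_W$, the claim follows from \eqref{E1} and \eqref{WY}.

Now \eqref{Y} and \eqref{key} give $Y_n\le Y_0\exp\bigl(c\tau\sum_{k=0}^Nm_k\bigr)\le c$. Together with \eqref{WY}, this proves that
\begin{equation}\label{E2}
\max_{0\le n\le N}\bigl(\|v_n\|+\|\rho_n\|_W+\|\xi_n\|\bigr)+\tau\sum_{n=1}^N\|v_n\|_V^2\le c .
\end{equation}

\step{Third a priori estimate}
We write \eqref{S2} as $a_n^2\,\delta\mu_n-\Delta w_n=-a_n\mu_{n-1}\,\delta a_n$ and test by $\delta w_n\in V$. By \eqref{K}, $\kappa^*\delta\mu_n\,\delta w_n\ge|\delta w_n|^2$, whence
\[
\frac1{\kappa^*}\|a_n\delta w_n\|^2+\frac{m_n-m_{n-1}}{2\tau}\le\|\mu_{n-1}\delta a_n\|\,\|a_n\delta w_n\| .
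\]
Since $a_n\ge1$ and $|\delta a_n|\le c|v_n|$, Young's inequality and \eqref{E1} yield
\[
\frac{\tau}{\kappa^*}\|\delta w_n\|^2+m_n-m_{n-1}\le c\tau\|\mu_{n-1}\|_6^2\|v_n\|_3^2\le c\tau\|v_n\|_V^2\,m_{n-1}.
\]
Thus $m_n\le m_0\exp\bigl(c\tau\sum_{k=1}^N\|v_k\|_V^2\bigr)\le c$ by \eqref{E2}. Summing over $n$ and recalling \eqref{E1}, we conclude that
\begin{equation}\label{E3}
\max_{0\le n\le N}\bigl(\|w_n\|_V+\|\mu_n\|_6\bigr)+\tau\sum_{n=1}^N\|\delta w_n\|^2\le c .
\end{equation}

\step{Limit and conclusion}
For a sequence $(y_n)$, let $\overline y$ and $\underline y$ equal $y_n$ and $y_{n-1}$, respectively, on $((n-1)\tau,n\tau]$, and let $\hat y$ be the piecewise linear interpolant. Then $\hat y$ is pointwise a convex combination of $\overline y$ and $\underline y$, and differs from either by at most $\tau|\dt\hat y|$. For $u_n:=a_nz_n$ we have $\delta u_n=a_n\delta z_n+z_{n-1}\delta a_n$, so the scheme reads
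\begin{equation}\label{interp}
\dt\hat\rho+A\overline\rho+\overline\xi=\underline F,\qquad
\overline\xi\in\beta(\overline\rho),\qquad
\dt\hat u=\Delta\overline w+\underline z\,\dt\hat a .
\end{equation}
By \eqref{E2}, \eqref{E3} and (iii), along a subsequence $\tau\to0$,
\begin{align*}
\hat\rho&\to\rho&&\text{weakly star in }W^{1,\infty}(0,T;H)\cap H^1(0,T;V)\cap L^\infty(0,T;W),\\
\hat w&\to w&&\text{weakly star in }H^1(0,T;H)\cap L^\infty(0,T;V),\\
\overline\xi&\to\xi&&\text{weakly star in }L^\infty(0,T;H),
\end{align*}
and the first two convergences are strong in $C^0([0,T];H)$. In particular, $\rho(0)=\rho_0$. Moreover, $\overline\rho,\underline\rho\to\rho$ and $\overline w,\underline w\to w$ strongly in $L^2(Q)$ and, for a further subsequence, a.e.\ in $Q$. By the uniform bounds, $\overline\rho\to\rho$ weakly in $L^2(0,T;W)$ and $\overline w\to w$ weakly in $L^2(0,T;V)$.

Set $\mu:=K^{-1}(w)\ge0$. The functions $\overline\mu,\underline\mu$ converge to $\mu$ a.e.\ and are bounded in $L^\infty(0,T;L^6(\Omega))$. So $\mu$ belongs to this space, and the convergence is strong in $L^2(Q)$. As the $\rho_n$ are uniformly bounded, it follows that, strongly in $L^2(Q)$,
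\[
\underline F\to\mu g'(\rho)-\pi(\rho)+\rho,\qquad
\underline z\to a(\rho)\mu,\qquad
\hat a\to a(\rho),\qquad
\hat u\to u=(1+2g(\rho))\mu .
\]
With (iv), this proves \eqref{eqrho}.

Finally, $|\dt\hat a|\le c|\dt\hat\rho|$, so $\dt\hat a\to a'(\rho)\dt\rho$ weakly in $L^2(Q)$. Hence $\underline z\,\dt\hat a\to\mu g'(\rho)\dt\rho$ weakly in $L^1(Q)$. This convergence is also weak in $L^2(Q)$, since the factors are bounded in $L^\infty(0,T;L^6(\Omega))$ and $L^2(0,T;L^3(\Omega))$. The last equation in \eqref{interp} now shows that $\hat u\to u$ weakly in $H^1(0,T;V^*)$ and that \eqref{eqmu} holds, including the initial condition. Theorem~\ref{thE} is proved.\qed

\section{Uniqueness}\label{uniqueness}

We prove Theorem~\ref{thU}. Let $(\mu_i,\rho_i,\xi_i)$, $i=1,2$, be two solutions, and put $a_i:=a(\rho_i)$ and $z_i:=a_i\mu_i$. By \eqref{regrho} and Proposition~\ref{equiv}, the $a_i$ are bounded, $\mu_i\in L^\infty(0,T;L^6(\Omega))$, and $z_i\in H^1(0,T;H)$. We set
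\begin{gather*}
\mu:=\mu_1-\mu_2,\qquad\rho:=\rho_1-\rho_2,\qquad w:=K(\mu_1)-K(\mu_2),\\
y:=a_1(z_1-z_2),\qquad D:=\|\mu\|+\|\rho\|_3 .
\end{gather*}
Then $y\in H^1(0,T;H)$ and $y(0)=0$. The relations below hold a.e.\ in $(0,T)$.

We have $z_1-z_2=a_1\mu+(a_1-a_2)\mu_2$ and $\|(a_1-a_2)\mu_2\|\le c\|\rho\|_3\|\mu_2\|_6\le c\|\rho\|_3$. Since also $w\mu\ge\kappa_*\mu^2$ and $|w|\le\kappa^*|\mu|$, we obtain
\begin{equation}\label{U1}
\|z_1-z_2\|\le cD,\qquad(w,y)\ge\kappa_*\|\mu\|^2-cD\|\rho\|_3 .
\end{equation}
The product rule gives
\[
\dt y=(a_1\dt z_1-a_2\dt z_2)+(z_1-z_2)\,\dt a_1-(a_1-a_2)\,\dt z_2 .
\]
Therefore, by \eqref{zeq},
\begin{equation}\label{U2}
\dt y+Aw=h:=w+(z_1-z_2)\,\dt a_1-(a_1-a_2)\,\dt z_2\qquad\text{in }V^*.
\end{equation}
H\"older's inequality, with $\frac12+\frac13=\frac56$, and \eqref{U1} yield
\[
\|h\|_*\le c\|h\|_{6/5}\le\Lambda D,\qquad
\Lambda:=c\,\bigl(1+\|\dt\rho_1\|_3+\|\dt z_2\|\bigr)\in L^2(0,T).
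\]
We test \eqref{U2} by $A^{-1}y$. As $\langle Aw,A^{-1}y\rangle=(w,y)$, it follows from \eqref{U1} that
\begin{equation}\label{U3}
\frac12\frac d{dt}\|y\|_*^2+\kappa_*\|\mu\|^2\le D\bigl(c\|\rho\|_3+\Lambda\|y\|_*\bigr).
\end{equation}

Next, we test the difference of the equations \eqref{eqrho} by $\rho$. The monotonicity of $\beta$ and the Lipschitz continuity of $g$, $g'$ and $\pi$ give
\begin{equation}\label{U4}
\frac12\frac d{dt}\|\rho\|^2+\|\nabla\rho\|^2
\le c\bigl(\|\mu\|+\|\mu_2\|_6\|\rho\|_3+\|\rho\|\bigr)\|\rho\|\le cD\|\rho\|_3 .
\end{equation}
By Young's inequality, the sum of the right-hand sides of \eqref{U3} and \eqref{U4} is at most $\kappa_*\|\mu\|^2+c\|\rho\|_3^2+c\Lambda^2\|y\|_*^2$. By (i), $c\|\rho\|_3^2\le\|\nabla\rho\|^2+c\|\rho\|^2$. Hence
\[
\frac d{dt}\bigl(\|y\|_*^2+\|\rho\|^2\bigr)\le c\,(1+\Lambda^2)\bigl(\|y\|_*^2+\|\rho\|^2\bigr),
\]
and Gronwall's lemma shows that $y=0$ and $\rho=0$. Thus $z_1=z_2$ and $a_1=a_2$, so $\mu_1=\mu_2$. Then \eqref{eqrho} gives $\xi_1=\xi_2$.\qed

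\end{document}
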